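\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\M}{\mathcal M}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[The sharp Sobolev exponent for positive mass]{The sharp Sobolev exponent in the positive mass theorem for continuous asymptotically hyperbolic metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C24, 53E20, 83C40}
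\keywords{Asymptotically hyperbolic manifold, positive mass theorem, distributional scalar curvature, Ricci--DeTurck flow, equilibrium potential}

\begin{document}

\begin{abstract}
We prove the positive mass theorem, with rigidity, for asymptotically hyperbolic manifolds of any dimension $n\ge3$ whose metric is continuous, lies in $W^{1,p}_{\loc}$ for some $p>2$, and has distributional scalar curvature at least $-n(n-1)$. No spin structure is needed. The exponent is sharp: in every dimension we construct continuous $W^{1,2}_{\loc}$ metrics of negative mass that satisfy the curvature bound. At $p=2$ the theorem is recovered under a Dini condition, which is also sharp.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we determine how much Sobolev regularity a continuous asymptotically hyperbolic metric needs for the positive mass theorem to hold. Throughout, $n\ge3$. For smooth metrics with scalar curvature $R\ge-n(n-1)$, the theorem says that the energy and momentum satisfy $E\ge|P|$, with equality only for hyperbolic space. It was proved for spin manifolds in \cite{W,CH}. It is now available in all dimensions without that assumption; see \cite{HKLZ,T} and the work \cite{BrW,CD,HJM} leading to it.

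Following Miao \cite{M}, Bonini and Qing \cite{BQ} proved the inequality for spin manifolds with corners along a compact hypersurface, when the mean curvatures of the two sides satisfy $H_-\ge H_+$. They did not treat the case of equality. Their condition says that $R\ge-n(n-1)$ holds across the corner in the sense of distributions. The distribution $R_g$ makes sense whenever $g$ and $g^{-1}$ are locally bounded and $g\in W^{1,2}_{\loc}$, so one may ask whether the theorem holds in that generality. Our main theorem comes arbitrarily close to this. The definitions are given in Section 2.

\begin{theorem}\label{main}
Let $(M^n,g)$ be asymptotically hyperbolic with finite energy, and let $R_g\ge-n(n-1)$ in the sense of distributions. Assume one of the following:
\begin{itemize}
\item[(a)] $g$ is continuous and $g\in W^{1,p}_{\loc}$ for some $p>2$;
\item[(b)] $g$ is uniformly Dini continuous and $g\in W^{1,2}_{\loc}$.
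\end{itemize}
Then $E\ge|P|$. If $E=|P|$, then $(M,d_g)$ is isometric to $\Hn$.
\end{theorem}

The manifold need not be spin, and the metric need not be smooth anywhere, even near infinity. The next theorem shows that the general statement is false, and that the exponent, the Dini condition and the continuity are all needed. Call a positive nondecreasing function $\omega$ with $\omega(0+)=0$ \emph{slowly varying} if $\omega(t/2)/\omega(t)\to1$ as $t\to0$.

\begin{theorem}\label{sharp}
For every $n\ge3$ there are asymptotically hyperbolic metrics on $\R^n$ that satisfy $R_g\ge-n(n-1)$ in the sense of distributions, are smooth outside a Cantor set, and have $E<0=P$. They can be chosen in either of the following ways.
\begin{itemize}
\item[(a)] The metric is in $C^0\cap W^{1,2}_{\loc}$, with modulus of continuity $C\omega$. Here $\omega$ is any given slowly varying function with $\int_0\omega(t)\,dt/t=\infty$, for instance $1/\log(1/t)$.
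\item[(b)] For any given $\eps>0$, the metric lies between $1-\eps$ and $1+\eps$ times a smooth metric, and is in $W^{1,p}_{\loc}$ for some $p=p(n,\eps)>2$.
\end{itemize}
\end{theorem}

Metrics with corners are Lipschitz. So Theorem \ref{main} removes the spin assumption from the theorem of \cite{BQ} and supplies its rigidity statement.

\begin{corollary}\label{corner}
Let $(M^n,g)$ have corners along a compact hypersurface $\Sigma$ that separates a compact inside from an outside on which, near infinity,
\[
g=\sinh^{-2}\rho\,\big(d\rho^2+g_0+\tfrac{\rho^n}{n}\mathbf m+O(\rho^{n+1})\big).
\]
Here $g_0$ is the round metric and the error is understood with two derivatives. Suppose that $R\ge-n(n-1)$ on both sides, and that the mean curvatures of $\Sigma$ from the inside and from the outside, for the normal pointing to infinity, satisfy $H_-\ge H_+$. Then
\[
\int_{S^{n-1}}\tr_{g_0}\mathbf m\ \ge\ \Big|\int_{S^{n-1}}x\,\tr_{g_0}\mathbf m\Big|,
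\]
and equality holds only if $(M,d_g)$ is isometric to $\Hn$.
\end{corollary}

Most earlier work on rough metrics concerns asymptotically flat manifolds. Lee and LeFloch \cite{LL} treated spin manifolds with $g\in C^0\cap W^{1,n}_{\loc}$, and Hafemann \cite{Ha} obtained a non-spin version. Lee, Litzinger and Simon \cite{LLS} reached $L^\infty\cap W^{1,n}_{\loc}$, extending the Ricci flow method of \cite{JSZ} for $p>n$. By the discontinuous examples of \cite{CFZ}, their smoothing theorem does not extend to $L^\infty\cap W^{1,p}$ with $p<n$. We show that for continuous metrics the threshold is $2$ in every dimension. In dimension three, LeFloch \cite{Le} recently used spinors to treat $W^{1,2}_{\loc}$ metrics satisfying a smallness condition, which holds under Dini mean oscillation. Theorem \ref{main}(b) is a hyperbolic counterpart in all dimensions. Section 7 also gives an asymptotically flat example, which shows that some such condition is necessary in \cite{Le}.

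In the hyperbolic setting, Gicquaud and Sakovich \cite{GS} defined the mass at $L^\infty\cap W^{1,2}$ regularity, and Li \cite{Li} studied a mass for continuous metrics. Shi, Sun and Wang \cite{SSW} proved a positive mass theorem for singular sets of dimension less than $(n-2)/2$, under a Ricci or RCD condition. They allow further ends, and \cite{LLS} allows discontinuous metrics at $p=n$. We do not treat those two situations.

We smooth the metric by the Ricci--DeTurck flow, as McFeron and Sz\'ekelyhidi \cite{MS} did for corners. The main step is the following.

\begin{proposition}\label{flow}
Under the hypotheses of Theorem \ref{main} there are smooth asymptotically hyperbolic metrics $g(t)$, $0<t\le T$, converging uniformly to $g$ as $t\to0$, such that
\[
R_{g(t)}\ge-n(n-1),\qquad (E,P)(g(t))=e^{-(n-2)t}(E,P)(g).
\]
\end{proposition}

Mollifying $g$ violates the curvature bound by an amount that is small in $L^{p/2}$. The key observation is that the flow controls this violation in $L^q$ for every $q>1$, using only $C^0$ information on the metric. The usual threshold for such estimates is $q=n/2$. The proof uses a weight of the kind found in the gradient estimates of \cite{Sh,Si}. For smooth conformally compact metrics, the decay law for the mass is due to Balehowsky and Woolgar \cite{BW}.

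Section 2 contains the definitions and a mollification lemma. Section 3 puts the smooth theorem in the form we need. Sections 4 and 5 prove the two assertions of Proposition \ref{flow}. Theorem \ref{main} and Corollary \ref{corner} are proved in Section 6, and Theorem \ref{sharp} in Section 7.

\section{Analytic preliminaries}

We write $\Hn=(\R^n,b)$ with $b=(1+r^2)^{-1}dr^2+r^2g_0$. Let $\mathcal N$ be the span of $V_0=\sqrt{1+r^2}$ and $V_i=x^i$. Each $V\in\mathcal N$ satisfies $\nabla^2V=Vb$.

\begin{definition}\label{AH}
Let $M^n$ be a connected smooth manifold without boundary that is the union of a compact set and an end $\{r\ge r_0\}\subset\Hn$. A metric $g\in W^{1,2}_{\loc}$ with $g,g^{-1}\in L^\infty_{\loc}$ is \emph{asymptotically hyperbolic} if, on the end, $e=g-b$ satisfies
\[
|e|\le Cr^{-\tau}\ \text{ for some }\tau>\tfrac n2,\qquad \int r|\nabla e|^2\,dv_b<\infty .
\]
It is \emph{regular} if it is smooth and, for some $\tau\in(\frac n2,n)$, $|\nabla^le|\le C_lr^{-\tau}$ for all $l\ge0$.
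\end{definition}

Fix a smooth metric $\bar g$ equal to $b$ outside a compact set $K$. After enlarging $r_0$, $\bar g=b$ on the end. Put $h=g-\bar g$. Unless indicated otherwise, norms, derivatives and integrals refer to $\bar g$, or to $b$ on $\Hn$. Let $w\ge1$ be a smooth function on $M$ equal to $V_0$ on the end; on $\Hn$ put $w=V_0$. Then $|\nabla^lw|\le C_lw$ and $\int w^{1-2\tau}<\infty$. We write $O_\infty(w^{-\gamma})$ for a quantity that is $O(w^{-\gamma})$ together with each of its derivatives.

If $\Gamma$ is the difference of the connections of $g$ and $\bar g$, then
\begin{equation}\label{scal}
R_g=\Div W+F,\qquad W^k=g^{ij}\Gamma^k_{ij}-g^{ik}\Gamma^j_{ji},\qquad F=g^{ij}\overline{\Ric}_{ij}+\nabla h*\nabla h .
\end{equation}
Here $*$ denotes a bilinear expression whose coefficients are smooth functions of $g$. Since $W\in L^2_{\loc}$ and $F\in L^1_{\loc}$, this defines $R_g$ as a distribution. We put
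\[
S_g=R_g+n(n-1).
\]
If $S_g\ge0$, then $S_g$ is a measure. By mollification, the inequality may then be tested against bounded compactly supported $W^{1,2}$ functions. It therefore agrees with the notion in \cite{LL}, and it does not depend on $\bar g$.

The linearization of the scalar curvature at $b$ and its adjoint are
\[
Lk=\Div\Div k-\Delta\tr k+(n-1)\tr k,\qquad L^*\phi=\nabla^2\phi-(\Delta\phi)b+(n-1)\phi b .
\]
Note that $L^*V=0$ for $V\in\mathcal N$. Fix a smooth nonincreasing $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and let $\chi_s=\chi(\operatorname{arsinh}r-s)$. Following \cite{GS}, we define the mass by cutoff functions:
\[
\M_g(V)=\lim_{s\to\infty}\int\langle e,L^*(\chi_sV)\rangle,\qquad
(E,P^i)=\frac{(\M_g(V_0),\M_g(V_i))}{2(n-1)|S^{n-1}|}.
\]
We have $VLe=\Div\mathbb U(V,e)$, where
\[
\mathbb U(V,e)=V(\Div e-d\tr e)+(\tr e)\,dV-e(\nabla V,\cdot).
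\]
So for a regular metric with $wS_g\in L^1$, $\M_g(V)$ is the usual limit of the flux of $\mathbb U$ through large spheres \cite{CH}.

Let $\theta$ be a cutoff function equal to $0$ for $r\le r_0+1$ and to $1$ for $r\ge r_0+2$. We regard $\theta e$ as a tensor on $\Hn$.

\begin{lemma}\label{masslemma}
Let $g$ be asymptotically hyperbolic with $S_g\ge0$. Then $E$ exists in $(-\infty,\infty]$, and it is finite if and only if $\int wS_g<\infty$. In that case $\M_g$ is defined on all of $\mathcal N$. Moreover, suppose that each $\phi_s$ is $O_\infty(w^{-j})$ for every $j$, that $|\phi_s|+|\nabla\phi_s|\le Cw$ uniformly in $s$, and that $\phi_s\to V\in\mathcal N$ in $C^1_{\loc}$. Then $\int\langle\theta e,L^*\phi_s\rangle\to\M_g(V)$.
\end{lemma}

\begin{proof}
In \eqref{scal}, $W$ and $F+n(n-1)$ differ from their linearizations at $b$ by $O(|e|^2+|\nabla e|^2)$. Hence $L(\theta e)=\theta S_g+\Div Y+F_0$ with $w(|Y|+|F_0|)\in L^1$. Thus
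\[
\int\langle\theta e,L^*\phi\rangle=\int\theta\phi\,S_g+\int\big(F_0\phi-\langle Y,\nabla\phi\rangle\big).
\]
For $\phi=\chi_sV$ and large $s$, the left side is the integral defining $\M_g(V)$. All the claims follow by monotone and dominated convergence.
\end{proof}

Now let $g$ be continuous. Since $\bar g$ has bounded geometry, we can cover $M$ with bounded overlap by normal coordinate balls of a fixed radius. We take a partition of unity $\zeta_\alpha$ with uniformly bounded derivatives, supported in the balls of half that radius. The components of $g$ in these charts have a common modulus of continuity $\omega$, which we may take concave with $\omega(t)\ge t$. We call $g$ \emph{uniformly Dini continuous} if one can choose $\omega$ with $\int_0\omega(t)\,dt/t<\infty$. This does not depend on the choices made.

Let $\varphi_\eps$ be a standard mollifier. Let $h^\alpha_\eps$ be the convolution of $h$ with $\varphi_\eps$ in the chart $\alpha$, and put
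\[
h_\eps=\sum\zeta_\alpha h^\alpha_\eps,\qquad g_\eps=\bar g+h_\eps .
\]
Then, for small $\eps$,
\begin{equation}\label{moll}
|g_\eps-g|\le C\omega(\eps),\qquad |\nabla^lg_\eps|\le C_l\,\omega(\eps)\eps^{-l}\quad(l\ge1),\qquad |h_\eps|\le Cw^{-\tau}.
\end{equation}

\begin{lemma}\label{comm}
Let $g\in C^0\cap W^{1,p}_{\loc}$ with $2\le p<\infty$, and let $S_g\ge0$. Then the negative part $S_{g_\eps}^-$ tends to $0$ in $L^{p/2}_{\loc}$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Write $S_g=A(g)\nabla^2h+F_1$, where $F_1$ is at most quadratic in $\nabla h$. The product $A(g)\nabla^2h$ is defined because $A(g)\in W^{1,p}_{\loc}$. On compact sets we have $h^\alpha_\eps\to h$ in $C^0\cap W^{1,p}$, and
\[
\|g_\eps-g\|_{L^p}=O(\eps),\qquad \|\nabla^2h_\eps\|_{L^p}=o(\eps^{-1}).
\]
So $(A(g_\eps)-A(g))\nabla^2h_\eps\to0$ in $L^{p/2}_{\loc}$. Since $\sum\zeta_\alpha=1$, we also have $\nabla^2h_\eps-\sum\zeta_\alpha\nabla^2h^\alpha_\eps\to0$ in $L^p_{\loc}$. Therefore
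\[
S_{g_\eps}=\sum\zeta_\alpha\big(A(g)\nabla^2h^\alpha_\eps+F_1\big)+o(1)\quad\text{in }L^{p/2}_{\loc}.
\]
The commutator lemma \cite[Lemma II.1]{DL} states that
\[
a\,\partial(v*\varphi_\eps)-(a\,\partial v)*\varphi_\eps\to0\quad\text{in }L^{p/2}_{\loc}
\]
for $a\in W^{1,p}_{\loc}$ and $v\in L^p_{\loc}$. Apply it in the chart $\alpha$ with $a=A(g)$ and $v=\partial h$. The lower order terms converge in $L^{p/2}_{\loc}$. So the term in parentheses equals $S_g*\varphi_\eps+o(1)$, and $S_g*\varphi_\eps\ge0$.
\end{proof}

\section{Conformal deformations}

We use the smooth positive mass theorem in the following form. It is contained in the case $k=g$ of \cite[Theorem 1.1]{HKLZ}. For spin manifolds it follows from \cite{CH}.

\begin{theorem}\label{smooth}
Let $(M^n,g)$ be regular, with $S_g\ge0$ and $S_g=O_\infty(w^{-n-\tau_0})$ for some $\tau_0>0$. Then $E\ge|P|$, and equality holds only if $(M,g)$ is isometric to $\Hn$.
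\end{theorem}

We remove the decay assumption on $S_g$ by a linear conformal deformation, in the manner of \cite[Section 3]{BQ}.

\begin{lemma}\label{solve}
Let $g$ be regular and $0<\gamma<n$. Let $0\le f=O_\infty(1)$ and $\psi=O_\infty(w^{-\gamma})$. Then $-\Delta_gz+nz+fz=\psi$ has a solution $z=O_\infty(w^{-\gamma})$.
\end{lemma}

\begin{proof}
Solve with zero boundary values on an exhaustion of $M$. The solutions are bounded by $\sup|\psi|/n$. Near infinity,
\[
(-\Delta_g+n)w^{-\gamma}=\big((n-\gamma)(1+\gamma)+o(1)\big)w^{-\gamma},
\]
so they are bounded by a fixed multiple of $w^{-\gamma}$. Schauder estimates give the limit and the bounds on its derivatives.
\end{proof}

\begin{proposition}\label{reg}
The conclusion of Theorem \ref{smooth} holds for every regular metric with $S_g\ge0$ and finite energy.
\end{proposition}

\begin{proof}
Put $c_n=\frac{4(n-1)}{n-2}$ and $\alpha=\frac{n+2}{n-2}$. By Lemma \ref{solve} there is $z=O_\infty(w^{-\tau})$ with
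\[
c_n(-\Delta_g+n)z+S_gz=S_g .
\]
The function $u=1-z$ satisfies $c_n(-\Delta_g+n)u+S_gu=nc_n$ and tends to $1$ at infinity. So $u>0$ by the maximum principle. The metric $g'=u^{4/(n-2)}g$ is regular. From $u^\alpha R_{g'}=-c_n\Delta_gu+R_gu$ we get
\begin{equation}\label{conf}
u^\alpha S_{g'}=n(n-1)\big(u^\alpha-1-\alpha(u-1)\big).
\end{equation}
Hence $0\le S_{g'}=O_\infty(w^{-2\tau})$, and Theorem \ref{smooth} applies to $g'$.

Let $V=V_0+\sum a_iV_i$ with $|a|=1$, so that $V>0$. Extend $V$ smoothly from the end to $M$. Then $(-\Delta_g+n)V=O_\infty(w^{1-\tau})$. By Lemma \ref{solve} there is $\tilde V=V+O_\infty(w^{1-\tau})$ with $\Delta_g\tilde V=n\tilde V$. The maximum principle gives $\tilde V\ge0$.

Now $g'-g=-\frac4{n-2}zb+O_\infty(w^{-2\tau})$ and $\mathbb U(V,zb)=(n-1)(z\,dV-V\,dz)$. Since $2\tau>n$, quadratic errors do not contribute to the flux. Green's formula gives
\begin{align*}
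\M_g(V)-\M_{g'}(V)&=c_n\lim_{R\to\infty}\int_{r=R}(z\,\partial_\nu\tilde V-\tilde V\,\partial_\nu z)\,d\sigma_g\\
&=\int_M\tilde VS_g\,u\,dv_g\ \ge\ 0 .
\end{align*}
Thus $\M_g(V)\ge\M_{g'}(V)\ge0$ for all such $V$, which means $E\ge|P|$.

If $E=|P|$, then $\M_g(V)=0$ for one such $V$. Then $\M_{g'}(V)=0$, so $g'$ is hyperbolic. By \eqref{conf} and the strict convexity of $u^\alpha$, we get $u\equiv1$. Hence $g=g'$.
\end{proof}

\section{The scalar curvature along the flow}

In this section and the next, $g$ is as in Theorem \ref{main}. We take $p<\infty$ in case (a) and $p=2$ in case (b), and we put $q=p/2$. From now on, constants denoted by $C_n$ depend only on $n$.

The normalized Ricci--DeTurck flow is
\begin{equation}\label{RDT}
\partial_tg=-2\big(\Ric_g+(n-1)g\big)+\mathcal L_Xg,\qquad X^k=g^{ij}\Gamma^k_{ij}.
\end{equation}
It differs from the unnormalized flow by a rescaling of the metric and of time. We use the existence theorem of Shi \cite{Sh} and Simon \cite{Si}.

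\begin{theorem}\label{exist}
For each $\delta>0$ there is $\delta'=\delta'(n,\delta)\in(0,\delta)$ with the following property. Let $\bar g$ be complete with bounded geometry. Then there are $T>0$ and constants $C_l$ such that every smooth metric $g'$ with bounded derivatives and $|g'-\bar g|\le\delta'$ is the initial value of a smooth solution of \eqref{RDT} on $M\times[0,T]$ with
\begin{equation}\label{simon}
|g(t)-\bar g|\le\delta,\qquad |\nabla^lg(t)|\le C_l\,t^{-l/2}.
\end{equation}
\end{theorem}

Below we require $\delta$ to be small in terms of $n$ and $p$ only. Having fixed $\delta$, we choose $\bar g$ with $|g-\bar g|\le\delta'/2$. This is possible because $g$ is continuous and $e\to0$ at infinity. Shrink $T\le1$ so that $|g_\eps-\bar g|\le\delta'$ for $\eps\le\sqrt T$, and let $g_\eps(t)$ be the flow starting from $g_\eps$. Along a sequence $\eps\to0$, these flows converge smoothly on compact subsets of $M\times(0,T]$ to a solution $g(t)$. All constants below are independent of $\eps$.

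For any of these flows, put $h(t)=g(t)-\bar g$, $S=S_{g(t)}$ and $\Box=\partial_t-g^{ij}(t)\nabla_i\nabla_j$. The maximum principle holds for $\Box$ on bounded functions. By \cite[Lemma 2.1]{Sh},
\begin{equation}\label{heq}
\Box h=\nabla h*\nabla h+\mathcal R(x,h),
\end{equation}
where $\mathcal R$ is smooth with bounded derivatives and $|\nabla h*\nabla h|\le C_n|\nabla h|^2$. Since $b$ is stationary, $|\mathcal R|\le C(|h|+1_K)$. For small $\delta$ it follows that
\begin{equation}\label{h2}
\Box|h|^2\le-|\nabla h|^2+C(|h|^2+1_K).
\end{equation}
On functions, $\Delta_{g(t)}+X=g^{ij}\nabla_i\nabla_j$. So the evolution equation of the scalar curvature reads
\begin{equation}\label{Seq}
\Box S=2|\Ric+(n-1)g|_g^2-2(n-1)S .
\end{equation}

\begin{lemma}\label{modulus}
We have $|g_\eps(t)-g|\le C\omega(\max\{\eps,\sqrt t\})$ and
\[
|\nabla^2g_\eps(t)|+|\nabla g_\eps(t)|^2\le C\omega(\sqrt t)/t .
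\]
In particular, $g(t)\to g$ uniformly as $t\to0$.
\end{lemma}

\begin{proof}
Fix $0<\ell\le\sqrt T$, put $\sigma=\max\{\eps,\ell\}$, and let $v=g_\eps(t)-g_\sigma$. By \eqref{moll} and the concavity of $\omega$,
\[
|v(0)|\le C\omega(\ell),\qquad |\nabla^lg_\sigma|\le C_l\,\omega(\ell)\ell^{-l}\quad(l\ge1).
\]
By \eqref{heq}, $|\Box v|\le C_n|\nabla v|^2+C\omega(\ell)\ell^{-2}$. As $|v|\le2\delta$, this gives
\[
\Box|v|^2\le C\ell^{-2}\big(|v|^2+\omega(\ell)^2\big).
\]
Hence $|v|\le C\omega(\ell)$ for $t\le\ell^2$, which proves the first estimate.

For $\ell^2/2\le t\le\ell^2$, view \eqref{heq} as a linear system
\[
\Box v-\nabla h*\nabla v=\nabla h*\nabla g_\sigma+\mathcal R+g^{ij}\nabla_i\nabla_jg_\sigma .
\]
After parabolic rescaling by $\ell$, its coefficients are bounded in $C^1$ by \eqref{simon}, and its right side is $O(\omega(\ell))$ in $C^1$. Interior Schauder estimates give $\ell|\nabla v|+\ell^2|\nabla^2v|\le C\omega(\ell)$ at $t=\ell^2$.
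\end{proof}

\begin{proposition}\label{preserve}
The limit flow satisfies $S_{g(t)}\ge0$ for $0<t\le T$.
\end{proposition}

\begin{proof}
We first work with $g_\eps(t)$. By \eqref{Seq}, $\tilde S=e^{2(n-1)t}S$ satisfies $\Box\tilde S\ge0$. For $0<\gamma<1$ put
\[
f=\tfrac12\Big(\sqrt{\tilde S^2+\gamma^2}-\tilde S\Big),\qquad U=f^q .
\]
The function $f$ is a positive, convex, decreasing function of $\tilde S$. Hence $\Box f\le0$ and
\begin{equation}\label{Ueq}
\Box U\le-\frac{q-1}{2q}\,\frac{|\nabla U|^2}{U}.
\end{equation}
Also $f\le C/t$ by \eqref{simon}. Fix $x_0\in M$ and a cutoff function $\eta$ equal to $1$ on $B_1(x_0)$ and supported in $B_2(x_0)$, with derivatives bounded independently of $x_0$. Fix an integer $m>2q+3n$ and put $\zeta=\eta^m$.

\emph{Case (a): $q>1$.} Let $\psi=1+\Lambda|h|^2$, with $\Lambda=\Lambda(n,q)\ge1$ to be chosen, and require $\delta\le1/(2\Lambda)$. Then $1\le\psi\le2$ and $|\nabla\psi|\le|\nabla h|$. By \eqref{h2} and \eqref{Ueq},
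\[
\Box(U\psi)\le-\frac{q-1}{2q}\frac{|\nabla U|^2}{U}-\Lambda U|\nabla h|^2+C_n|\nabla U||\nabla h|+CU .
\]
One integration by parts gives
\[
\int\zeta\,g^{ij}\nabla_i\nabla_j(U\psi)\le C_n\int\big(\zeta|\nabla h|+|\nabla\zeta|\big)\big(|\nabla U|+U|\nabla h|\big).
\]
Choose $\Lambda$ to be a large dimensional multiple of $q/(q-1)$. By Young's inequality, the two negative terms then absorb every term containing $\nabla U$ or $\nabla h$. The remainder is at most $C\int(\zeta+|\nabla\zeta|^2/\zeta)U$. So $y=\int\zeta U\psi$ satisfies
\[
y'\le C\int\eta^{m-2}U .
\]

\emph{Case (b): $q=1$.} Put $y=\int\zeta U$. Integrating by parts twice and using Lemma \ref{modulus},
\[
y'\le\int U\,\nabla_i\nabla_j(\zeta g^{ij})\le C\frac{\omega(\sqrt t)}t\,y+C\int\eta^{m-2}U .
\]
By the Dini condition, $\omega(\sqrt t)/t$ is integrable on $(0,T)$.

In both cases H\"older's inequality and $f\le C/t$ give $\int\eta^{m-2}U\le Cy^{1-2/m}t^{-2q/m}$. Integrating the differential inequality,
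\[
y(t)^{2/m}\le C\big(y(0)^{2/m}+t^{1-2q/m}\big).
\]
Let $\gamma\to0$ and then $\eps\to0$. By Lemma \ref{comm}, $y(0)\to0$. Hence the limit flow satisfies
\[
\int_{B_1(x_0)}(S^-)^q\le Ct^{m/2-q},
\]
with $C$ independent of $x_0$.

Suppose $S(x_0,t)=-\beta<0$. By \eqref{simon}, $\beta\le C/t$ and $|\nabla S|\le Ct^{-3/2}$. So $S\le-\beta/2$ on a ball of radius $c\beta t^{3/2}$ about $x_0$, and therefore
\[
\beta^{q+n}\le Ct^{(m-2q-3n)/2}.
\]
Thus $\sup_MS^-(t)\to0$ as $t\to0$. Apply the maximum principle to $\tilde S$ on $[t_0,T]$ and let $t_0\to0$.
\end{proof}

\section{Asymptotic behavior}

We next follow the decay of the metric and its mass along the limit flow.

\begin{lemma}\label{decay}
The limit flow satisfies
\[
|h(t)|\le Cw^{-\tau},\qquad \int_0^T\!\!\int_Mw|\nabla h|^2<\infty,
\]
and $g(t)$ is regular for each $t>0$.
\end{lemma}

\begin{proof}
For large $A$, the function $Ae^{At}w^{-2\tau}$ is a barrier for $|h|^2$ along $g_\eps(t)$, by \eqref{h2} and \eqref{moll}. This gives the first bound.

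Extend $\chi_s$ by $1$ to the compact part of $M$. For small $\delta$,
\begin{align*}
\int\chi_s^2w\,g^{ij}\nabla_i\nabla_j|h|^2&\le\int\big(C_n\chi_s^2w|\nabla h|+C\chi_sw\big)|h||\nabla h|\\
&\le\frac12\int\chi_s^2w|\nabla h|^2+C\int w|h|^2 .
\end{align*}
The last integral is bounded because $2\tau>n$. Multiply \eqref{h2} by $\chi_s^2w$, integrate over $M\times(0,T)$, and let $s\to\infty$. This gives the second bound.

Finally, interpolate on unit balls between the first bound and \eqref{simon}. This gives $h(t)=O_\infty(w^{-\tau'})$ for every $\tau'<\tau$ and $t>0$.
\end{proof}

The next proof tests against a solution of a backward heat equation. Burkhardt-Guim \cite{BG} used this device for the ADM mass of continuous metrics; see also \cite{Li}.

\begin{proposition}\label{massflow}
For $0<t_1\le T$, the metric $g(t_1)$ has finite energy and $\M_{g(t_1)}=e^{-(n-2)t_1}\M_g$.
\end{proposition}

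\begin{proof}
We work on $\Hn$ with $k=\theta h(t)$. Let $\mathcal A$ be the linearization at $b$ of the right side of \eqref{RDT}, with background $b$. Write
\[
g^{ij}\nabla_i\nabla_jh=\Delta h+\nabla_i\big((g^{ij}-b^{ij})\nabla_jh\big)+\nabla h*\nabla h
\]
in \eqref{heq}. This gives
\[
\partial_tk=\mathcal Ak+Q_0+\Div Q_1,\qquad |Q_0|+|Q_1|\le C\big(|h|^2+|\nabla h|^2+1_{\{r\le r_0+2\}}\big).
\]
By Lemma \ref{decay}, $w(|Q_0|+|Q_1|)$ is integrable on $\Hn\times(0,T)$. Linearizing \eqref{Seq} at $b$ gives the identity
\[
L\mathcal A=(\Delta-2(n-1))L .
\]

For $V\in\mathcal N$ and $0\le t\le t_1$, let
\[
\phi_s(t)=e^{(t_1-t)(\Delta-2(n-1))}(\chi_sV).
\]
The Gaussian bound for the heat kernel of $\Hn$ and Schauder estimates show that $|\nabla^l\phi_s|\le C_lw$ uniformly in $s$ and $t$. They also show that each $\phi_s$ is $O_\infty(w^{-j})$ for every $j$, uniformly in $t$. Since $\Delta V=nV$,
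\[
\phi_s(t)\to e^{-(n-2)(t_1-t)}V\quad\text{in }C^\infty_{\loc}\text{ as }s\to\infty .
\]

When we differentiate $\int\langle k,L^*\phi_s\rangle$ in $t$, the terms involving $\mathcal Ak$ and $\partial_t\phi_s$ cancel. Since $k(t)\to\theta e$ uniformly as $t\to0$, we obtain
\[
\int\langle k(t_1),L^*(\chi_sV)\rangle-\int\langle\theta e,L^*\phi_s(0)\rangle
=\int_0^{t_1}\!\!\int\big(\langle Q_0,L^*\phi_s\rangle-\langle Q_1,\nabla L^*\phi_s\rangle\big).
\]
Let $s\to\infty$. The right side tends to $0$ by dominated convergence, because $L^*V=0$. The second integral on the left tends to $e^{-(n-2)t_1}\M_g(V)$ by Lemma \ref{masslemma}. So the first integral has the same finite limit, and that limit is $\M_{g(t_1)}(V)$.
\end{proof}

Lemmas \ref{modulus} and \ref{decay} and Propositions \ref{preserve} and \ref{massflow} together prove Proposition \ref{flow}, with each $g(t)$ regular.

\section{Proof of the main theorem}

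\begin{proof}[Proof of Theorem \ref{main}]
Each $g(t)$ is regular, has finite energy, and satisfies $S_{g(t)}\ge0$. By Proposition \ref{reg},
\[
e^{-(n-2)t}(E-|P|)=E(g(t))-|P(g(t))|\ge0 .
\]
If $E=|P|$, the same proposition gives isometries $\Psi_t:(M,g(t))\to\Hn$. We normalize them to send a fixed point of $M$ to the origin. Since $g(t)\to g$ uniformly, $d_{g(t)}/d_g\to1$ uniformly off the diagonal. By the Arzel\`a--Ascoli theorem, $\Psi_t$ and $\Psi_t^{-1}$ converge locally uniformly along a sequence $t\to0$. The limit is a distance-preserving bijection $(M,d_g)\to\Hn$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corner}]
In Gauss coordinates near $\Sigma$ we have $g=d\sigma^2+g_\sigma$, which is Lipschitz. Its scalar curvature is
\[
R=R_{g_\sigma}-|A|^2-H^2-2\partial_\sigma H,
\]
where $A$ and $H$ are the second fundamental form and mean curvature of the level sets of $\sigma$. So the singular part of the distribution $R_g$ is $2(H_--H_+)\delta_{\{\sigma=0\}}\ge0$; see also \cite{LL}.

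With $r=1/\sinh\rho$ we have $|e|+|\nabla e|=O(r^{-n})$. Evaluating the flux of $\mathbb U$ shows that $(E,P)$ is a positive multiple of $\big(\int\tr_{g_0}\mathbf m,\int x\tr_{g_0}\mathbf m\big)$. Now apply Theorem \ref{main}(a).
\end{proof}

\section{Negative mass at the threshold}

If $u$ is one minus the equilibrium potential of a compact set $Z\subset\R^n$, then $u^{4/(n-2)}$ times the Euclidean metric $g_E$ is scalar-flat off $Z$ and has negative ADM mass. For smooth boundaries these are the zero area singularities of \cite{BJ}. We choose a Cantor set $Z$ on which $u$ vanishes so slowly that a change of coordinates makes the metric continuous.

In this section $c$, $C$ and the constants implied by $\approx$ are positive and depend only on $n$, unless stated otherwise. Fix a sequence of positive numbers with
\begin{equation}\label{ak}
\tfrac12a_k\le a_{k+1}\le a_k,\qquad \sum_{k\ge0}a_k=\infty,
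\end{equation}
and with $a_0$ small in terms of $n$.

\subsection*{The Cantor set}
Choose $\lambda=\lambda(n)\le1/200$, the reciprocal of an integer, so small that the ball $\{|x|\le\frac12\}$ contains $N=\lambda^{2-n}$ points $p_i$ at mutual distance at least $100\lambda$. Put
\[
t_k=\frac{a_k}{a_0}\prod_{j<k}(1-a_j),\qquad r_k=\lambda^kt_k^{-1/(n-2)} .
\]
Then $\lambda\le r_{k+1}/r_k\le4\lambda$ and $N^{-k}r_k^{2-n}=t_k$. By telescoping, $\sum_{j\ge k}t_j=t_k/a_k$.

Let $\mathcal B_0$ consist of the closed unit ball $B_0$. A ball $B\in\mathcal B_k$ has radius $r_k$ and a center $x_B$. Its \emph{children} $B'\in\mathcal B_{k+1}$ are the $N$ closed balls of radius $r_{k+1}$ centered at $x_B+r_kp_i$. The concentric balls $10B'$ are disjoint and lie in $B$. Let $Z=\bigcap_k\bigcup_{B\in\mathcal B_k}B$. Then $Z\cap10B\subset B$ for every $B$.

For $B\in\mathcal B_k$, let $\mu_B$ be the probability measure on $Z\cap B$ that gives equal weight to the descendants of $B$ in each generation. For $x\in Z\cap B$,
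\begin{equation}\label{pot}
\int|x-y|^{2-n}d\mu_B(y)\approx\sum_{j\ge k}N^{k-j}r_j^{2-n}=\frac{r_k^{2-n}}{a_k}.
\end{equation}
So $Z\cap B$ has capacity at least $ca_kr_k^{n-2}$. Since $\sum a_k=\infty$, Wiener's criterion \cite{La} shows that every point of $Z$ is regular. Let $\nu$ be the equilibrium measure of $Z$, and put
\[
u(x)=1-\int|x-y|^{2-n}d\nu(y).
\]
Then $u$ is continuous and subharmonic, and it has finite Dirichlet integral. It vanishes on $Z$, and it is positive and harmonic off $Z$. Integrating $u=0$ against $\mu_{B_0}$ gives $\nu(Z)\approx a_0$.

\begin{lemma}\label{cantor}
For $B\in\mathcal B_k$, let $u_B=\max_{8B}u$ and $D_B=8B\setminus\bigcup2B'$, where $B'$ runs over the children of $B$. Then:
\begin{itemize}
\item[(i)] $\nu(B)\approx a_kr_k^{n-2}u_B$;
\item[(ii)] $r_k|\nabla u|+|u-u_B|\le Ca_ku_B$ on $D_B$;
\item[(iii)] $(1-Ca_k)u_B\le u_{B'}\le(1-ca_k)u_B$.
\end{itemize}
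\end{lemma}

\begin{proof}
The maximum $u_B$ is attained on $\partial(8B)$. By Harnack's inequality in $10B\setminus B$, we have $u\approx u_B$ on that sphere. So the harmonic function $H$ on $8B$ with boundary values $u$ satisfies $cu_B\le H\le u_B$. On $8B$,
\[
u(x)=H(x)-\int_BG(x,y)\,d\nu(y),
\]
where $G$ is the Green function of $8B$, normalized to have singularity $|x-y|^{2-n}$. For $x,y\in B$ we have $G(x,y)\approx|x-y|^{2-n}$. Integrate against $\mu_B$, using $u=0$ on $Z$ and \eqref{pot}. This gives (i). The same formula gives
\[
u\le u_B-c\,\nu(B)r_k^{2-n}\le(1-ca_k)u_B\quad\text{on }B,
\]
which implies the upper bound in (iii).

We prove (ii) and the lower bound in (iii) by induction on $k$. Let $B_0\supset\dots\supset B_k=B$ be the ancestors of $B$, and assume $u_{B_{j+1}}\ge u_{B_j}/2$ for $j<k$. A point $x\in D_B$ has distance at least $r_{j+1}$ from $Z\cap(B_j\setminus B_{j+1})$ for $j<k$, and at least $r_{k+1}$ from $Z\cap B$. Hence, by (i) and \eqref{ak},
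\[
|\nabla u(x)|\le C\sum_{j\le k}\nu(B_j)r_j^{1-n}\le C\sum_{j\le k}\frac{a_ju_{B_j}}{r_j}
\le C\frac{a_ku_B}{r_k}\sum_{j\le k}(16\lambda)^{k-j}.
\]
The last sum is at most $2$. Any two points of $D_B$ are joined in $D_B$ by a path of length at most $Cr_k$, so (ii) follows. Since $\partial(8B')\subset D_B$, we get $u_{B'}\ge(1-Ca_k)u_B$. For small $a_0$ this is at least $u_B/2$, which closes the induction.
\end{proof}

\subsection*{The change of coordinates}
Put $s_B=u_B^{2/(n-2)}$ and $\rho_B=s_Br_k$ for $B\in\mathcal B_k$. Let $\hat B$ be the parent of $B$, with the convention $s_{\hat B_0}=1$. By Lemma \ref{cantor} and $\nu(Z)\approx a_0$, we have $s_B/s_{\hat B}=1+O(a_k)$. In particular, with $\vartheta=\lambda/2$,
\[
\tfrac12\vartheta^k\le\rho_B\le(4\lambda)^k .
\]

Fix a smooth $\eta$ equal to $1$ for $|y|\le2$ and to $0$ for $|y|\ge7$. Define $\phi_k$ to be the identity outside the balls $7B$, $B\in\mathcal B_k$, and on $7B$ put
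\[
\phi_k(x)=x+\Big(\frac{s_B}{s_{\hat B}}-1\Big)\,\eta\Big(\frac{x-x_B}{r_k}\Big)(x-x_B).
\]
Then $|D\phi_k-I|+r_k|D^2\phi_k|\le Ca_k$. So $\phi_k$ is a diffeomorphism of $\R^n$ that preserves each $8B$, $B\in\mathcal B_k$.

Let $\Phi_k=\phi_0\circ\dots\circ\phi_k$ and $\Phi_{-1}=\mathrm{id}$. By induction, $\Phi_k$ is affine on each $B\in\mathcal B_k$, with linear part $s_BI$. For $l\ge k$, the image $\Phi_l(8B)$ is therefore the fixed ball $B^*=\Phi_{k-1}(8B)$, whose radius is comparable to $\rho_B$. Also $\Phi_l=\Phi_{k-1}$ outside the balls $7B$, $B\in\mathcal B_k$. The balls $B^*$ of one generation are disjoint, and their radii tend to $0$ as $k\to\infty$. Hence $\Phi_k$ converges uniformly to a homeomorphism $\Phi$ of $\R^n$. It is the identity outside $7B_0$ and a diffeomorphism off $Z$.

Let $Z^*=\Phi(Z)$. Define
\[
\hat g=(\Phi^{-1})^*\big(u^{4/(n-2)}g_E\big)\ \text{ off }Z^*,\qquad \hat g=g_E\ \text{ on }Z^* .
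\]
On $8B\setminus\bigcup8B'\subset D_B$ we have $\Phi=\Phi_k$. There
\[
D\Phi=s_B(I+O(a_k)),\qquad |D^2\Phi|\le Cs_Ba_k/r_k,\qquad u^{4/(n-2)}=s_B^2(1+O(a_k)).
\]
With Lemma \ref{cantor}(ii), this gives
\begin{equation}\label{ghat}
|\hat g-g_E|\le Ca_k,\qquad |\partial\hat g|\le Ca_k/\rho_B\qquad\text{on }B^*\setminus\textstyle\bigcup(B')^* .
\end{equation}

\begin{lemma}\label{weak}
The metric $\hat g$ is in $W^{1,2}_{\loc}(\R^n)$, and $R_{\hat g}=0$ in the sense of distributions. If $a_k\equiv a$, then $\hat g\in W^{1,p}_{\loc}$ for $2\le p<2+ca$.
\end{lemma}

\begin{proof}
Put $\sigma_k=\sum_{j<k}a_j$. By Lemma \ref{cantor}(i) and (iii),
\[
\sum_{B\in\mathcal B_k}\rho_B^{n-2}=\sum_{B\in\mathcal B_k}u_B^2r_k^{n-2}\le\frac C{a_k}\sum_{B\in\mathcal B_k}u_B\,\nu(B)\le\frac C{a_k}e^{-c\sigma_k}.
\]
Since $\rho_B\le(4\lambda)^k$ and $a_k\ge2^{-k}a_0$, it follows that $\sum_{\mathcal B_k}\rho_B^n\to0$. So $Z^*$ has measure zero. By \eqref{ghat}, for $2\le p\le3$,
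\[
\int_{B_0^*\setminus Z^*}|\partial\hat g|^p\le C\sum_k\sum_{B\in\mathcal B_k}a_k^p\rho_B^{n-p}\le C\sum_ka_k^{p-1}\vartheta^{-(p-2)k}e^{-c\sigma_k}.
\]
For $p=2$ the series converges, by comparison with $\int_0^\infty e^{-c\sigma}d\sigma$. For $a_k\equiv a$ it converges when $(p-2)\log(1/\vartheta)<ca$.

It remains to cross $Z^*$. The Lipschitz functions
\[
\xi_\eps=\min\{1,(u/\eps-1)^+\}\circ\Phi^{-1}
\]
vanish near $Z^*$ and tend to $1$ elsewhere as $\eps\to0$. Moreover
\[
\int|d\xi_\eps|^2_{\hat g}\,dv_{\hat g}=\eps^{-2}\int_{\{\eps<u<2\eps\}}u^2|\nabla u|^2dx\le4\int_{\{\eps<u<2\eps\}}|\nabla u|^2dx\to0 .
\]
As $\hat g$ is uniformly equivalent to $g_E$, we get $\partial\xi_\eps\to0$ in $L^2$. So $\xi_\eps\hat g$ converges in $W^{1,2}_{\loc}$, and the pointwise derivative of $\hat g$ is its weak derivative.

Off $Z^*$ the metric is smooth and scalar-flat, because $u$ is harmonic. With $W$ and $F$ as in \eqref{scal}, every test function $\phi$ therefore satisfies
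\[
\int\big(F\xi_\eps\phi-\langle W,\nabla(\xi_\eps\phi)\rangle\big)=0 .
\]
Since $W\in L^2_{\loc}$ and $F\in L^1_{\loc}$, we may let $\eps\to0$. This gives $R_{\hat g}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
For (b), take $a_k\equiv a$ small in terms of $n$ and $\eps$, and use \eqref{ghat} and Lemma \ref{weak}.

For (a), take $a_k=\omega(\vartheta^{k+k_0})$ with $k_0\ge1$ large. The hypotheses on $\omega$ give \eqref{ak}. Let $x,y\in B_0^*$ with $\vartheta^{k+1}<|x-y|\le\vartheta^k$. By \eqref{ghat}, $|\hat g-g_E|\le Ca_k$ on the balls $B^*$ of generation $k+1$. On the rest of $B_0^*$,
\[
|\partial\hat g|\le C\max_{j\le k}a_j\vartheta^{-j}\le Ca_k\vartheta^{-k}.
\]
Follow the segment from $x$ to $y$, using its first and last points in those balls if it meets them. We get
\[
|\hat g(x)-\hat g(y)|\le Ca_k\le C\omega(|x-y|).
\]

In both cases it remains to attach a hyperbolic end. This changes the metric only where it is smooth. We first make the end exactly Schwarzschild, by a device of Lohkamp \cite{Lo}. Put $\beta=\nu(Z)/2$, so that $u=1-2\beta|x|^{2-n}+O(|x|^{1-n})$. Choose $R>8$ large, and then $c_0<1$, such that $u<c_0-\beta|x|^{2-n}$ on $|x|=R$. On $|x|\ge R$ replace $u$ by
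\[
\min\{u,\ c_0-\beta|x|^{2-n}\}.
\]
This function is positive and superharmonic. It equals $u$ near $|x|=R$, and it equals the second function near infinity. Convolution with a radial kernel of small support makes it smooth and keeps these properties. The resulting metric has nonnegative scalar curvature. Outside a compact set it is
\[
(1-2m_0r^{2-n})^{-1}dr^2+r^2g_0,\qquad r\ge r_*,\quad m_0<0 .
\]

Multiply this metric by a small constant $\sigma^2$ and rescale $r$. For $r\ge\sigma r_*$ it takes the form
\begin{equation}\label{ads}
\frac{dr^2}{1+r^2-2m(r)r^{2-n}}+r^2g_0,\qquad m(r)=\sigma^{n-2}m_0+\tfrac12r^n .
\end{equation}
For small $\sigma$ we have $m(2\sigma r_*)<0$. Keep $m(r)$ on $[\sigma r_*,2\sigma r_*]$, and continue it as a smooth nondecreasing function that is eventually a negative constant $m_\infty$. A metric of the form \eqref{ads} has scalar curvature
\[
-n(n-1)+2(n-1)r^{1-n}m'(r).
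\]
So the curvature bound holds everywhere. Near infinity the metric is Schwarzschild--anti-de Sitter, with $E=m_\infty<0$ and $P=0$.
\end{proof}

\begin{remark}
Taking $m_\infty=0$ gives a metric that is exactly hyperbolic outside a compact set but is scalar-flat on an open set. So rigidity also fails in these classes. In case (a), $\hat g$ itself is a continuous $W^{1,2}_{\loc}$ asymptotically flat metric on $\R^n$, with $R_{\hat g}=0$ in the sense of distributions and ADM mass $-2\nu(Z)<0$.
\end{remark}

\end{document}
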